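\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nm}{\operatorname{Nm}}

\title[Finite probes and simplex-avoiding sets]{Finite probes determine the density\\ of simplex-avoiding sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
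The geometric fractional chromatic number method bounds the density of a measurable set avoiding given configurations by a linear program attached to a finite point set, called a probe. Czifra, D\'ucz, Madarasi, Varga and Zs\'amboki asked when these bounds approach the true extremal density. We prove that they do for both problems in their paper: orthonormal bases on the sphere, which we treat in every dimension, and unit equilateral triangles in the plane. We prove the same for all bounded families of simplices with algebraic edge lengths in $\R^n$, $n\ge3$, including full-dimensional simplices. For families of collinear triples the conclusion can fail.

The proofs turn an invariant random set of algebraic points into a measurable set without losing density. The spherical case uses the ergodicity of a number field acting on its adeles, and the Euclidean cases use a recent rigidity theorem of OpenAI.
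\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be $\Sphere^n$ or $\R^n$, where $n\ge2$, and let $\Pcal$ be an isometry-invariant family of finite subsets of $S$ with bounded diameters. A set is \emph{independent} if it contains no member of $\Pcal$. The \emph{independence density} $m_\Pcal(S)$ is the supremum of the densities of measurable independent sets~\cite{CastroSilva}. Density means normalized measure on $\Sphere^n$ and upper Banach density in $\R^n$.

The geometric fractional chromatic number (GFCN) method~\cite{Ambrus} bounds this quantity using a nonempty finite set $X\subseteq S$, called a \emph{probe}. Consider random independent sets $Y\subseteq X$ such that
\[
\Pr(U\subseteq Y)=\Pr(V\subseteq Y)\qquad\text{whenever $U,V\subseteq X$ are congruent.}
\]
Let $\Gamma_\Pcal(X)$ be the largest possible common value of $\Pr(x\in Y)$, $x\in X$. This is the optimum of a finite linear program. Czifra, D\'ucz, Madarasi, Varga and Zs\'amboki~\cite[Theorems 3.3 and 4.3]{Czifra} showed that
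\begin{equation}\label{eq:easy}
m_\Pcal(S)\le\Gamma^*_\Pcal(S):=\inf_X\Gamma_\Pcal(X),
\end{equation}
and asked for which spaces and families equality holds~\cite[Section 7]{Czifra}.

Our first result concerns the family of orthonormal bases, indicated by the subscript $\perp$.

\begin{theorem}\label{thm:sphere}
For every $n\ge2$,
\[
\Gamma^*_\perp(\Sphere^n)=m_\perp(\Sphere^n).
\]
\end{theorem}

The proof also covers the projective probes of~\cite{Czifra}, where fifteen points give $m_\perp(\Sphere^2)\le7/11$. A construction of Williams and Constantin~\cite{WC} has measure about $0.6049$ and is conjectured to be optimal.

Our second result concerns unit equilateral triangles, indicated by the subscript $\Delta$. Let $a_\Delta(N)$ be the largest integer such that any $N$ points in the plane include $a_\Delta(N)$ points spanning no such triangle.

\begin{theorem}\label{thm:plane}
We have
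\[
\Gamma^*_\Delta(\R^2)=m_\Delta(\R^2)=\lim_{N\to\infty}\frac{a_\Delta(N)}N.
\]
\end{theorem}

It is proved in~\cite{Czifra} that $m_\Delta(\R^2)\le9/16$, and conjectured that $m_\Delta(\R^2)=1/2$. By Theorem~\ref{thm:plane}, this conjecture is equivalent to a statement about finite point sets.

In higher dimensions we obtain a general theorem. A \emph{simplex} in $\R^n$ is an affinely independent set, which may have as many as $n+1$ points.

\begin{theorem}\label{thm:space}
Let $n\ge3$, and suppose that $\Pcal$ consists of simplices with algebraic edge lengths. Then
\[
\Gamma^*_\Pcal(\R^n)=m_\Pcal(\R^n).
\]
\end{theorem}

Affine independence cannot be dropped here (Proposition~\ref{prop:counter}). In all three theorems the proof also shows that the supremum defining $m_\Pcal(S)$ is attained. Castro-Silva~\cite{CastroSilva} proved attainment for simplices with at most $n$ vertices in dimension $n$. We do not determine the numerical values of the densities.

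As far as we know, earlier results of this kind concern forbidden pairs only. Exact conic formulations and convergent hierarchies for distance-avoiding sets are given in~\cite{DeCorte,Bekker}. OpenAI~\cite{OpenAI} transferred arbitrary proper colorings of the plane to weak measurable ones. Li and Su~\cite{LiSu} adapted that argument to densities, which gives equality in~\eqref{eq:easy} for the unit distance in the plane. The paper~\cite{Czifra} also credits D\'ucz for this case. Davies~\cite{Davies} treated distances in $\R^n$ for $n\ge4$, and Koshelev, Kupavskii and Voronov~\cite{KKV} treated colorings of $\R^3$. We take from~\cite{OpenAI,LiSu} the plan of projecting an invariant random set onto its continuous part.

Section~\ref{sec:overview} explains what else is needed for larger configurations. Sections~\ref{sec:random} and~\ref{sec:rounding} develop the general tools, and Sections~\ref{sec:sphere}--\ref{sec:space} prove the three theorems. Appendix~\ref{app:arith} contains an arithmetic estimate used on the sphere.

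\section{From probes to sets: an informal overview}\label{sec:overview}

Solutions of the linear programs for larger and larger probes converge, along a subsequence, to an invariant random independent set of algebraic points. We split its indicator $f_x$ into a local density $\alpha_x$, which is continuous in mean square, and a remainder $w_x$. For a forbidden distance in the plane, the remainders at distinct points are uncorrelated. The set $\{x:\alpha_x>0\}$ is then independent up to a null set, and it is at least as dense as the random set.

For triangles and bases, higher correlations of the remainders need not vanish. The suitably ordered vertices of an equilateral triangle in $\C$ satisfy $z_0+e^{2\pi i/3}z_1+e^{4\pi i/3}z_2=0$, and an orthonormal basis satisfies $\sum_je_je_j^{\mathsf T}=I$. Random additive characters turn these identities into correlations. We bypass them by showing that if all local densities on a forbidden configuration are positive, then any two of them sum to at most $1$. This weaker property allows $\alpha$ to be rounded without loss, because both problems have an independent set of density $1/2$.

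On the sphere, even pair correlations depend on arithmetic. Godsil and Zaks~\cite{GodsilZaks} colored each rational unit vector in $\R^3$ by the position of its unique odd numerator. Deleting a random color class shows that every probe consisting of such vectors has $\Gamma_\perp(X)\ge2/3$, however finely it fills $\Sphere^2$. We remove all obstructions of this kind by passing to suitable number fields.

For a general simplex there need not be an independent set of density $1/2$. In dimensions $n\ge3$ we prove instead that the higher correlations do vanish, by using the rotations about two skew edges.

\section{Invariant random sets}\label{sec:random}

Let $F$ be the field of real algebraic numbers. Let $S_F$ be the set of points of $S$ with coordinates in $F$, and let $G$ be the countable group of isometries defined over $F$. This group is dense in the full isometry group, and it realizes every congruence between finite subsets of $S_F$. From now on, every member of $\Pcal$ is assumed to have a congruent copy in $S_F$.

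An \emph{invariant random independent set} is a random independent set $A\subseteq S_F$ with a $G$-invariant law. Its \emph{intensity} is $p=\Pr(x\in A)$.

\begin{lemma}\label{lem:limit}
There is an invariant random independent set with $p\ge\Gamma^*_\Pcal(S)$.
\end{lemma}

\begin{proof}
Exhaust $S_F$ by an increasing sequence of probes and choose an optimal distribution for each. Take a weak limit point on the compact space $\{0,1\}^{S_F}$. It is supported on independent sets, and $\Pr(U\subseteq A)=\Pr(gU\subseteq A)$ for all finite $U\subseteq S_F$ and $g\in G$. These probabilities determine the law by inclusion--exclusion.
\end{proof}

For projective probes, one takes the same limit in projective space and pulls it back to the sphere.

Fix any invariant random independent set $A$. The group $G$ acts unitarily on the associated space $L^2$ by $(g\xi)(A)=\xi(g^{-1}A)$. For a subgroup $H\le G$, call $\xi$ \emph{$H$-continuous} if $\|h\xi-\xi\|\to0$ as $h\in H$ tends to the identity in the usual topology. Let $Q_H$ be the orthogonal projection onto these vectors. They form a closed subspace that contains the constants and is stable under conjugation and absolute values. Hence $Q_H$ is a conditional expectation. Also, $gQ_Hg^{-1}=Q_{gHg^{-1}}$.

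\begin{lemma}\label{lem:convex}
Let $H\le G$ and $\xi\in L^2$.
\begin{enumerate}
\item[(a)] For every open neighborhood $U$ of the identity in $H$, the vector $Q_H\xi$ lies in the closed convex hull $C_U$ of $\{h\xi:h\in U\}$.
\item[(b)] If $H$ is not discrete and the vectors $h\xi$, $h\in H$, are pairwise orthogonal, then $Q_H\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By weak compactness, $\bigcap_UC_U$ is nonempty. Let $\eta$ be its element of least norm. Again by weak compactness, the least norm $r_U$ in $C_U$ tends to $\|\eta\|$ as $U$ shrinks. For $h\in U$ there is a neighborhood $V$ with $hV\subseteq U$, so $h\eta\in C_U$. Thus
\[
\|h\eta-\eta\|^2=4\|\eta\|^2-\|h\eta+\eta\|^2\le4(\|\eta\|^2-r_U^2),
\]
and $\eta$ is $H$-continuous.

For every $H$-continuous $v$ we have $\langle h\xi,v\rangle\to\langle\xi,v\rangle$ as $h\to1$. Therefore $\langle\eta,v\rangle=\langle\xi,v\rangle$, which gives $\eta=Q_H\xi$ and proves (a). In case (b), this limit is zero by Bessel's inequality.
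\end{proof}

For $x\in S_F$, put
\[
f_x=\mathbf 1_{\{x\in A\}},\qquad \alpha_x=Q_Gf_x,\qquad w_x=f_x-\alpha_x.
\]
Then $0\le\alpha_x\le1$, $\E\alpha_x=p$, $g\alpha_x=\alpha_{gx}$ and $gw_x=w_{gx}$. The norm $\|\alpha_x-\alpha_y\|$ depends only on the distance of $x$ and $y$, and tends to zero with it. So $x\mapsto\alpha_x$ extends continuously to $S$. We fix a jointly measurable version of the extension with values in $[0,1]$.

The last step in each proof will be the usual density-point argument; compare~\cite{CastroSilva,LiSu}.

\begin{lemma}\label{lem:sample}
Let $B\subseteq S$ be a jointly measurable random set. Suppose that $\Pr(x\in B)\ge p$ for all $x\in S$ and $\Pr(P\subseteq B)=0$ for all $P\in\Pcal$. Then there is a measurable independent set of density at least $p$.
\end{lemma}

\begin{proof}
The family $\Pcal$ has countably many congruence classes. By Fubini's theorem, almost surely the isometries $g$ with $gP\subseteq B$ form a Haar-null set for every $P\in\Pcal$. The expected density of $B$ is at least $p$, by Fubini's theorem and, in $\R^n$, the reverse Fatou lemma for growing cubes. Fix an outcome with the null-set property and with density at least $p$.

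Its set of Lebesgue density points has the same density. If that set contained some $P\in\Pcal$, a uniformly random isometry from a small ball about the identity would map $P$ into $B$ with probability close to $1$. This contradicts the null-set property.
\end{proof}

\section{Rounding the local densities}\label{sec:rounding}

In this section, $\Pcal$ is either the family of orthonormal bases in $\Sphere^n$, or a family of three-point sets in $\R^2$, in which case $n=2$. Let $\{x_0,\dots,x_n\}\in\Pcal$ lie in $S_F$. For $j\ne l$, the rotations in $G$ fixing all the points other than $x_j,x_l$ form a copy $K_{jl}$ of $SO(2,F)$. Sections~\ref{sec:sphere} and~\ref{sec:plane} will show that
\begin{equation}\label{eq:circle}
Q_{K_{jl}}f_{x_j}=\alpha_{x_j}\qquad\text{for all such configurations and all $j\ne l$.}
\end{equation}

\begin{lemma}\label{lem:pairsum}
Assume~\eqref{eq:circle}. For every $\{x_0,\dots,x_n\}\in\Pcal$, in any order,
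\[
(\alpha_{x_0}+\alpha_{x_1}-1)_+\,\alpha_{x_2}\cdots\alpha_{x_n}=0\qquad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that the points lie in $S_F$. Since $A$ is independent,
\[
(f_{x_0}+f_{x_1}-1)\,f_{x_2}\cdots f_{x_n}\le0.
\]
Apply the conditional expectation $Q_{K_{01}}$. The factors $f_{x_2},\dots,f_{x_n}$ are fixed by $K_{01}$, so $(\alpha_{x_0}+\alpha_{x_1}-1)f_{x_2}\cdots f_{x_n}\le0$. Equivalently,
\[
(\alpha_{x_0}+\alpha_{x_1}-1)_+\,f_{x_2}\cdots f_{x_n}=0.
\]
Now apply $Q_{K_{j0}}$ for $j=2,\dots,n$ in turn. At step $j$, every factor other than $f_{x_j}$ is either $G$-continuous or fixed by $K_{j0}$. The only effect is therefore to replace $f_{x_j}$ by $\alpha_{x_j}$.
\end{proof}

The next step is in the spirit of the rounding of half-integral vertex packings in graphs~\cite{NT,Hochbaum}.

\begin{proposition}\label{prop:rounding}
Assume~\eqref{eq:circle}. Suppose that there is a jointly measurable random independent set $B\subseteq S$ with $\Pr(x\in B)=1/2$ for all $x$. Then there is a measurable independent set of density at least $p$.
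\end{proposition}

\begin{proof}
Choose $t$ uniformly from $(1/2,1)$, with $t$, $A$ and $B$ stochastically independent. Put
\[
B'=\{x\notin B:\alpha_x>t\}\cup\{x\in B:\alpha_x>1-t\}.
\]
The threshold applied at any given point is uniform on $(0,1)$, so $\Pr(x\in B')=\E\alpha_x=p$.

Fix $P\in\Pcal$ and suppose that $P\subseteq B'$. Then $\alpha_x>1-t>0$ for all $x\in P$. Some $x_0\in P$ lies outside $B$, so $\alpha_{x_0}>t$. Hence $\alpha_{x_0}+\alpha_{x_1}>1$ for any other $x_1\in P$. By Lemma~\ref{lem:pairsum}, this event has probability zero. Lemma~\ref{lem:sample} now applies to $B'$.
\end{proof}

\section{Orthonormal basis-avoiding sets on spheres}\label{sec:sphere}

Let $S=\Sphere^n$. By invariance, $\langle w_x,w_y\rangle=\phi(x\cdot y)$ for a real function $\phi$ on $F\cap[-1,1]$. Write $F_+$ for the multiplicative group of positive elements of $F$. A \emph{character} of $F_+$ is any homomorphism to the unit circle, with no continuity assumed. We first expand $\phi$ in such characters.

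\begin{lemma}\label{lem:mellin}
For each rational $b\in(0,1/2)$ there is a finite complex measure $\nu$ on the character group of $F_+$ such that
\[
\phi(t)=\int\Psi(t)\,d\nu(\Psi)\qquad\text{for all }t\in F\cap(b,1-b).
\]
\end{lemma}

\begin{proof}
For $r\in F\cap(0,1]$, put
\[
x(r)=(r,\sqrt{1-r^2},0,\dots,0),\qquad y(r)=(r,0,\sqrt{1-r^2},0,\dots,0).
\]
Then $x(r)\cdot y(r')=rr'$. Define maps $\xi,\xi':F_+\to L^2$, invariant under $r\mapsto br$, as follows. Let $\xi(r)=w_{x(r)}$ on $(b,1]$. Let $\xi'(r)=w_{y(1/r)}$ on $[1,1+b]$, and $\xi'(r)=0$ on $(1+b,1/b)$.

Let $M$ be an invariant mean on the abelian group $F_+$. For $t\in F\cap(b,1-b)$,
\[
M_r\langle\xi(tr),\xi'(r)\rangle=c\,\phi(t),
\]
where $c$ is the mean of the indicator of $b^{\mathbb Z}[1,1+b]$. Finitely many dilates of this set cover $F_+$, so $c>0$. The form $M\langle\cdot,\cdot\rangle$ is a dilation-invariant semi-inner product on bounded maps $F_+\to L^2$. The left side is thus a matrix coefficient of a unitary representation of $F_+$, and the spectral theorem gives $\nu$.
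\end{proof}

Identify $SO(2,F)$ with $K=\{u\in F(i):|u|=1\}$. The following estimate is proved in Appendix~\ref{app:arith}.

\begin{proposition}\label{prop:arith}
Suppose that $\delta>0$ and $[\theta_0-2\delta,\theta_0+2\delta]\subset(0,\pi/2)$. There is a constant $C=C(\theta_0,\delta)$ with the following property. Let $s\in F_+$, let $\eps>0$, and let $K_1\subseteq\{k\in K:|\arg k|<\delta\}$ be finite. Then there is a finitely supported probability measure $\mu$ on $\{u\in K:|\arg u-\theta_0|<\delta\}$ such that
\[
|\Psi(s)-1|\,\Bigl|\sum_u\mu(u)\Psi(\re ku)\Bigr|\le C|\log s|+\eps
\]
for every $k\in K_1$ and every character $\Psi$ of $F_+$.
\end{proposition}

\begin{lemma}\label{lem:sphere-circle}
Condition~\eqref{eq:circle} holds for orthonormal bases.
\end{lemma}

\begin{proof}
Identify the plane spanned by $x_j,x_l$ with $\C$, so that $x_j=1$ and $K_{jl}=K$. We must show that $v=Q_Kw_1$ is zero. Fix $u_0\in K$ with $\theta_0=\arg u_0\in(0,\pi/2)$. We claim that
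\begin{equation}\label{eq:continuity}
\langle w_z,u_0v\rangle\to\langle w_1,u_0v\rangle\qquad\text{as $z\to1$ in $S_F$.}
\end{equation}
Since $u_0v$ is $K$-continuous, we may first rotate $z$ by a small element of $K$. So assume that the projection of $z$ onto $\C$ is a real number $s\in[1/2,1]$.

Let $\delta>0$ be small. By Lemma~\ref{lem:convex}(a), there is a probability measure $\pi$ on a finite set $K_1\subseteq\{|\arg k|<\delta\}$ with $\|\sum_k\pi(k)w_k-v\|\le\delta$. Take $\mu$ from Proposition~\ref{prop:arith}. Then
\[
\Bigl\|\sum_{k,u}\pi(k)\mu(u)w_{ku}-u_0v\Bigr\|\le\rho(\delta):=\delta+\sup_{|\arg u|<\delta}\|uv-v\|,
\]
and $\rho(\delta)\to0$ as $\delta\to0$. Moreover,
\[
\langle w_z-w_1,w_{ku}\rangle=\phi(s\re ku)-\phi(\re ku).
\]
For small $\delta$, both arguments of $\phi$ lie in a compact subinterval of $(0,1)$ depending only on $\theta_0$. Let $\nu$ be the measure from Lemma~\ref{lem:mellin} for that interval. We obtain
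\[
|\langle w_z-w_1,u_0v\rangle|\le2\rho(\delta)+\|\nu\|\bigl(C(\theta_0,\delta)|\log s|+\eps\bigr).
\]
Letting first $\eps\to0$, then $z\to1$, and finally $\delta\to0$ proves~\eqref{eq:continuity}.

Since $Q_Gw_1=0$, Lemma~\ref{lem:convex}(a) places $0$ in the closed convex hull of the vectors $w_z$ with $z$ in any neighborhood of $1$. So~\eqref{eq:continuity} forces $\langle w_1,u_0v\rangle=0$. Letting $u_0\to1$ gives $\|v\|^2=\langle w_1,v\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The set $\{y\in\Sphere^n:y_1^2>y_2^2\}$ has measure $1/2$. It is independent, because $y_1^2$ and $y_2^2$ both sum to $1$ over an orthonormal basis. Let $B$ be a uniformly random rotation of it. By Lemma~\ref{lem:limit}, Lemma~\ref{lem:sphere-circle} and Proposition~\ref{prop:rounding}, there is a measurable independent set of measure at least $\Gamma^*_\perp(\Sphere^n)$. The reverse inequality is~\eqref{eq:easy}.
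\end{proof}

\section{Equilateral triangles in the plane}\label{sec:plane}

Now let $S=\R^n$. We use the following theorem, in which continuity refers to the Euclidean topology.

\begin{theorem}[{OpenAI~\cite[Theorem 2.3]{OpenAI}}]\label{thm:rigidity}
Let $\nu$ be an $SO(2,F)$-invariant Borel probability measure on the dual of the discrete additive group $F^2$. If the continuous characters have $\nu$-measure zero, then $\nu$ is Haar measure.
\end{theorem}

Write $T_z$ for translation by $z\in F^n$, and regard linear subspaces $W\subseteq F^n$ as groups of translations. Each $\xi\in L^2$ has a spectral measure on the dual of $F^n$, with Fourier coefficients $\langle T_z\xi,\xi\rangle$. By Bochner's theorem and dominated convergence, $Q_W$ is the spectral projection onto the characters that are continuous on $W$; compare~\cite[Lemma 4.1]{OpenAI}.

\begin{lemma}\label{lem:product}
Let $W\subseteq F^n$ be a two-dimensional subspace. Suppose that $Q_W\xi=0$ and that $\xi$ is fixed by the rotations about a translate of $W^\perp$. Then the spectral measure of $\xi$ is the product of Haar measure on $\widehat W$ and a measure on $\widehat{W^\perp}$. In particular, $\langle T_z\xi,\xi\rangle=0$ for $z\notin W^\perp$.
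\end{lemma}

\begin{proof}
Let $Z\subseteq\widehat{W^\perp}$ be Borel. Restrict the spectral measure to $\widehat W\times Z$ and project it to $\widehat W$. The result is rotation invariant and gives no mass to the continuous characters. By Theorem~\ref{thm:rigidity}, it is a multiple of Haar measure.
\end{proof}

\begin{lemma}\label{lem:orthogonal}
The vectors $w_x$, $x\in F^n$, are pairwise orthogonal.
\end{lemma}

\begin{proof}
Let $V\subset W$ be subspaces of dimensions one and two. Lemma~\ref{lem:product} applies to $w_0-Q_Ww_0$, so Lemma~\ref{lem:convex}(b) gives $Q_Vw_0=Q_Ww_0$. Any two lines through $0$ lie in a plane, so this vector $\eta$ depends on neither $V$ nor $W$.

It follows that $\eta$ is continuous under translations along each coordinate axis and is fixed by the stabilizer of $0$. Thus $\eta$ is $G$-continuous, and $\|\eta\|^2=\langle w_0,\eta\rangle=0$. Lemma~\ref{lem:product} now applies to $w_0$ itself, for every $W$.
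\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Lemmas~\ref{lem:orthogonal} and~\ref{lem:convex}(b) give~\eqref{eq:circle}. The points $(x,y)$ with $\lfloor2y/\sqrt3\rfloor$ even form an independent set~\cite{Erdos}. Let $B$ be its vertical shift by a uniformly random element of $[0,\sqrt3)$. Proposition~\ref{prop:rounding} shows that every invariant random independent set has intensity at most $m_\Delta(\R^2)$. With Lemma~\ref{lem:limit} and~\eqref{eq:easy}, this proves the first equality.

For the second we follow the averaging in~\cite{LiSu}. Let $a$ be the infimum of the independence ratios of nonempty finite planar sets. Taking unions of distant translates shows that $a_\Delta(N)/N\to a$. Each $\Gamma_\Delta(X)$ is at most the independence ratio of $X$, so $a\ge m_\Delta(\R^2)$.

Conversely, take a F{\o}lner sequence $(X_r)$ in $F^2$ and independent sets $Y_r\subseteq X_r$ with $|Y_r|\ge a|X_r|$. Let $z$ be uniform in $X_r$. Any limit point of the laws of $Y_r-z$ is translation invariant and satisfies $\Pr(0\in A)\ge a$. Averaging over the amenable group $O(2,F)$ preserves both properties. This gives an invariant random independent set of intensity at least $a$, so $a\le m_\Delta(\R^2)$.
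\end{proof}

\begin{remark}
Only algebraic probes were used. Enumerating them gives computable upper bounds converging to $m_\Delta(\R^2)$ and to $m_\perp(\Sphere^n)$. In particular, every true strict upper bound for these densities has a finite certificate of the kind used in~\cite{Czifra}.
\end{remark}

\section{Simplices in higher dimensions}\label{sec:space}

We first need dense distance graphs on the sphere whose edges satisfy no short linear relations. The construction by rotations about one axis is modeled on that of Swanepoel and Valtr~\cite{SV}.

\begin{lemma}\label{lem:graph}
Let $t\in F\cap(-1,1)$ and $D>0$. There is a nonempty finite bipartite graph $(\mathcal V,\mathcal E)$ with $|\mathcal E|\ge D|\mathcal V|$ and the following property. For each $N$, its vertices can be assigned unit vectors $a_x\in F^3$ such that $a_x\cdot a_y=t$ for all $xy\in\mathcal E$, and the vectors $a_x\times a_y$, $xy\in\mathcal E$, satisfy no nontrivial integer relation with coefficients at most $N$ in absolute value.
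\end{lemma}

\begin{proof}
Take an integer $r\ge4D$ and real variables $\sigma_1,\dots,\sigma_r,\tau_1,\dots,\tau_r$ near $\pi/2$. Put
\[
c_{jl}=\frac{t-\cos\sigma_j\cos\tau_l}{\sin\sigma_j\sin\tau_l},\qquad
u_{jl}=c_{jl}+i\sqrt{1-c_{jl}^2},\qquad u_I=\prod_{jl\in I}u_{jl},
\]
where $I\subseteq\{1,\dots,r\}^2$. The two vertex classes consist of the pairs $(j,I)$ and $(l,I)$. They are placed in $\C\times\R$ at $(u_I\sin\sigma_j,\cos\sigma_j)$ and $(u_I\sin\tau_l,\cos\tau_l)$, respectively. Join $(j,I)$ to $(l,I\cup\{jl\})$ whenever $jl\notin I$. Adjacent vectors have inner product $t$, and $|\mathcal E|/|\mathcal V|=r/4$.

The $\C$-component of the cross product along this edge is
\begin{equation}\label{eq:cross}
i\bigl(\cos\sigma_j\sin\tau_l\;u_{I\cup\{jl\}}-\sin\sigma_j\cos\tau_l\;u_I\bigr).
\end{equation}
We claim that these analytic functions are linearly independent over $\C$. Let $\mathcal K$ be the field of rational functions in the $e^{i\sigma_j}$ and $e^{i\tau_l}$. Its element
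\[
c_{jl}^2-1=\frac{(t-\cos(\sigma_j-\tau_l))(t-\cos(\sigma_j+\tau_l))}{\sin^2\sigma_j\sin^2\tau_l}
\]
has a simple zero along the hypersurface $e^{i\sigma_j}=e^{i\arccos t}e^{i\tau_l}$. The other elements $c_{j'l'}^2-1$ have order zero along it. So no nonempty product of distinct such elements is a square in $\mathcal K$, and the $u_I$ form a basis of a multiquadratic extension of $\mathcal K$.

In a linear relation among the functions~\eqref{eq:cross}, the coefficient of each $u_I$ must therefore vanish. For fixed $I$, different edges contribute multiples of different functions from the list $\cos\sigma_j\sin\tau_l$, $\sin\sigma_j\cos\tau_l$. This list is linearly independent, which proves the claim.

Each of the finitely many relations to be excluded thus holds only on a closed nowhere dense set of parameters. Choose angles with algebraic cosines outside these sets.
\end{proof}

Let $W\subseteq F^n$ be a three-dimensional subspace. Its motions act on $F^n$ by preserving the $W^\perp$-component.

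\begin{proposition}\label{prop:skew}
Let $\ell,\ell'$ be skew lines in $W$. If $\xi,\xi'\in L^2$ are fixed by the rotations about $\ell$ and $\ell'$, respectively, then
\[
\langle\xi,\xi'\rangle=\langle Q_W\xi,\xi'\rangle.
\]
\end{proposition}

\begin{proof}
Identify $W$ with $F^3$, and take all spectral measures on $\widehat W$. Let $e,e'$ be unit directions of the lines, and let $U,U'\subset W$ be the planes orthogonal to them. Put $\eta=\xi-Q_U\xi$ and $\eta'=\xi'-Q_{U'}\xi'$.

By Lemma~\ref{lem:product}, the spectral measure of $\eta$ is the product of Haar measure on $\widehat U$ and a measure $\lambda$ on $\widehat{Fe}$. Its marginal on the dual of any line other than $Fe$ is a multiple of Haar measure. The corresponding statements hold for $\eta'$. By Lemma~\ref{lem:convex}(b), $Q_{U\cap U'}$ annihilates $\eta$ and $\eta'$, while it fixes $Q_U\xi$ and $Q_{U'}\xi'$. Since $Q_UQ_{U'}=Q_W$, it remains to show that $\langle\eta,\eta'\rangle=0$.

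Spectral projections defined by Borel subsets of $\widehat{Fe}$ commute with the rotations about $\ell$. The projection onto a Haar-null subset annihilates $\eta'$, so we may discard the singular part of $\lambda$. By approximation, we may also discard the set on which its density is large. Then do the same for $\eta'$. We may thus assume that both spectral measures are at most $M\,d\chi$, where $d\chi$ is Haar probability measure on $\widehat W$ and $M<\infty$.

Let $o\in\ell$ and $o'\in\ell'$ be the feet of the common perpendicular. Then $o'-o=\gamma\,e\times e'$ with $\gamma\ne0$. For a unit vector $a$, put $\eta_a=g\eta$, where $g$ is a proper motion taking $o$ to $0$ and the direction $e$ to $a$. By invariance this does not depend on $g$. Define $\eta'_a$ in the same way. Whenever $a\cdot b=e\cdot e'$, one rotation takes $(e,e')$ to $(a,b)$, and so
\[
\langle\eta,\eta'\rangle=\langle\eta_a,T_{\gamma\,a\times b}\,\eta'_b\rangle.
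\]

Sum this identity over the edges of the graph in Lemma~\ref{lem:graph}, with $t=e\cdot e'$. The mixed spectral measures of the finitely many vectors involved have densities with respect to $d\chi$. For almost every $\chi$, these densities form a Gram matrix with diagonal entries at most $M$. Grothendieck's inequality gives
\begin{equation}\label{eq:grothendieck}
|\mathcal E|\,|\langle\eta,\eta'\rangle|\le2M\int\max_{|s_x|\le1}\Bigl|\sum_{xy\in\mathcal E}\chi(\gamma\,a_x\times a_y)\,s_xs_y\Bigr|\,d\chi,
\end{equation}
where the maximum is over complex numbers $s_x$, $x\in\mathcal V$.

Let $N\to\infty$ in Lemma~\ref{lem:graph}. The joint law of the phases $\chi(\gamma\,a_x\times a_y)$ tends to the uniform law, since each of its nontrivial Fourier coefficients is eventually zero. For independent uniform phases, the expected maximum is $O(\sqrt{|\mathcal V||\mathcal E|})$. Indeed, at the cost of a constant factor we may take $s_x=\pm1$, and then use Hoeffding's inequality and a union bound over the $2^{|\mathcal V|}$ choices. Thus~\eqref{eq:grothendieck} gives $|\langle\eta,\eta'\rangle|=O(M/\sqrt D)$, and $D$ is arbitrary.
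\end{proof}

\begin{lemma}\label{lem:counting}
Let $n\ge3$, and let $x_0,\dots,x_n\in F^n$ be affinely independent. For $1\le j\le n$, let $h_j$ be a bounded real random variable fixed by the stabilizer of $x_j$. Then $\E[w_{x_0}h_1\cdots h_n]=0$.
\end{lemma}

\begin{proof}
Let $W$ be the orthogonal complement of the vectors $x_j-x_3$, $j\ge4$, and let $\bar x_j$ be the projection of $x_j$ onto $W$. Then $\bar x_0,\dots,\bar x_3$ are affinely independent, and $\bar x_j=\bar x_3$ for $j\ge4$. Apply Proposition~\ref{prop:skew} to $\xi=h_2\cdots h_n$ and $\xi'=w_{x_0}h_1$, with the skew lines $\ell=\bar x_2\bar x_3$ and $\ell'=\bar x_0\bar x_1$. The expectation in question equals $\E[\eta h_1w_{x_0}]$, where $\eta=Q_W\xi$.

Let $u$ be a rotation about $\ell$, and put $z=x_1-ux_1\in W$. Then $u$ fixes $\eta$, and $T_zu$ fixes $x_1$. Hence
\[
\E[\eta\,h_1w_{x_0}]=\E[(T_z\eta)\,h_1w_{ux_0+z}].
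\]
Let $u\to1$ through distinct rotations. Then $T_z\eta\to\eta$ in $L^2$. The points $ux_0+z$ are distinct, because $\ell'$ is not parallel to $\ell$. By Lemma~\ref{lem:orthogonal}, $w_{ux_0+z}\to0$ weakly. So the right side tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Take $A$ from Lemma~\ref{lem:limit}, and let $P\in\Pcal$ lie in $F^n$. Extend $P$ to $n+1$ affinely independent points of $F^n$, assigning the constant function $1$ to the new ones. By Lemma~\ref{lem:counting}, we can replace the factors one at a time to obtain
\[
\E\prod_{x\in P}\alpha_x=\E\prod_{x\in P}f_x=0.
\]
By continuity, the left side vanishes for every $P\in\Pcal$. Apply Lemma~\ref{lem:sample} to $B=\{x:\alpha_x>0\}$, and combine the result with~\eqref{eq:easy}.
\end{proof}

The spherical shell colorings of Erd\H{o}s et al.~\cite{Erdos} show that equality in~\eqref{eq:easy} is not universal.

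\begin{proposition}\label{prop:counter}
Let $\Pcal$ consist of the triples $\{x-y,x,x+y\}\subset\R^n$ with $|y|=3^{-j}$, $j=0,1,2,\dots$. Then $m_\Pcal(\R^n)=0$, but $\Gamma^*_\Pcal(\R^n)\ge1/4$.
\end{proposition}

\begin{proof}
By the Lebesgue density theorem, a set of positive measure contains a translate of $\{-y,0,y\}$ for all sufficiently small $y$. So $m_\Pcal(\R^n)=0$.

Given a probe $X$, choose $J$ such that all forbidden triples in $X$ have $j\le J$. For these values of $j$,
\[
9^J\bigl(|x-y|^2-2|x|^2+|x+y|^2\bigr)=2\cdot9^{J-j}\equiv2\pmod4.
\]
The set $\{x:9^J|x|^2\in[0,1)+4\mathbb Z\}$ therefore avoids all triples with $j\le J$, and it has density $1/4$. Applying~\eqref{eq:easy} to this subfamily gives $\Gamma_\Pcal(X)\ge1/4$.
\end{proof}

\section{Open Problems}

The conjectured values of $m_\Delta(\R^2)$ and $m_\perp(\Sphere^2)$ remain open. If they are correct, then finite probes approach them. Our proofs use compactness and give no rate, so it is natural to ask how large a probe must be to come within $\eps$ of the optimum.

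We do not know whether Theorem~\ref{thm:space} holds for every triangle in the plane. There are no skew lines in that case, and the rounding of Section~\ref{sec:rounding} needs an independent set of density $1/2$. We have also left aside transcendental edge lengths, and finite families of affinely dependent configurations. Proposition~\ref{prop:counter} uses infinitely many congruence classes.

Finally, is there an analogue of the second equality in Theorem~\ref{thm:plane} for finite subsets of $\Sphere^2$? Our argument for it uses amenability, which fails for $O(3,F)$.

\appendix

\section{Multiplicative characters along a circle}\label{app:arith}

We prove Proposition~\ref{prop:arith}. It suffices to do so with $O(\eps)$ in place of $\eps$, where all implied constants are absolute. Besides basic facts about adeles, we need the following result.

\begin{theorem}[Lagarias and Neshveyev~\cite{LN}]\label{thm:ergodic}
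For every number field $L$, the action of $L^*$ by multiplication on the adele ring of $L$ is ergodic with respect to additive Haar measure.
\end{theorem}

\subsection*{The number field}
Fix a smooth probability density $\beta$ supported in $(\theta_0-\delta,\theta_0+\delta)$. Choose $r\ge\eps^{-2}$ distinct elements $k_1,\dots,k_r\in K$ near $1$, so that shifting $\beta$ by any $\arg k_j$ changes it by at most $\eps$ in $L^1$. Let $L_0\subset F$ be a number field containing $s$ and the real and imaginary parts of all elements of $K_1\cup\{k_1,\dots,k_r\}$. Let $v_0$ be the place given by the inclusion $L_0\subset\R$.

Choose a finite set $\Sigma_0$ of places of $L_0$ that omits $v_0$ and contains all other archimedean places. We take it so large that, at each finite place outside $\Sigma_0$, these real and imaginary parts are integral, and $s$ and the numbers $\im(k_j\bar k_l)$, $j\ne l$, are units.

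By weak approximation, there is a positive $d\in L_0$ such that $-d$ is a square at every place in $\Sigma_0$. Put $L=L_0(\sqrt d)\subset F$, and let $\Sigma$ be the set of places of $L$ above $\Sigma_0$. Then $-1$ is a square in $L_v$ for all $v\in\Sigma$. The field $L$ has at most two real places, and they lie above $v_0$.

Let $\A$ be the adele ring of $L$, with Haar measure normalized so that $L$ has covolume $1$. Then $\A[i]=\A\oplus i\A$ is the adele ring of $L(i)$. For $\zeta=q+ia$ in $\A[i]$, or in $L_v[i]=L_v\oplus iL_v$, write $\re\zeta=q$, $\bar\zeta=q-ia$ and $\Nm\zeta=q^2+a^2$.

\subsection*{The measures}
We define a continuous, compactly supported probability density $\omega=\prod_v\omega_v$ on $\A[i]$. At a real place, $\omega_v$ is $\beta(\arg\zeta)$ times a radial function supported in an annulus. At a finite place outside $\Sigma$, it is the uniform density on $\Ocal_v\oplus i\Ocal_v$.

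At $v\in\Sigma$, we require the following of a random $\zeta$ with density $\omega_v$. Here ``close'' means within $\eps'=\eps/(|\Sigma|+1)$ in total variation norm.
\begin{enumerate}
\item[(i)] For each $j$, the laws of $\zeta$ and $k_j\zeta$ are close.
\item[(ii)] For each $k\in K_1$, the laws of $(\re k\zeta,\Nm\zeta)$ and $(s\re k\zeta,\Nm\zeta)$ are close.
\end{enumerate}
To arrange this, identify $L_v[i]$ with $L_v\times L_v$, so that $\re(x,y)=(x+y)/2$ and $\Nm(x,y)=xy$. Take $\zeta=(x,b/x)$, where $x,b\in L_v^*$ are independent and have continuous, compactly supported densities. Since $L_v^*$ is amenable, the law of $x$ can be made arbitrarily close to invariant under $s$ and the first coordinates of the $k_j$. This gives (i).

If $k=(c,c^{-1})$, then $2\re k\zeta=cx+b/(cx)$. On a compact subset of $L_v^*$, the map $y\mapsto y+b/y$ is injective for small $b$, and it tends to the identity together with its derivative as $b\to0$. So the law of $2\re k\zeta$ given $b$ tends in total variation to the law of $cx$. This gives (ii) once $b$ is supported close enough to $0$.

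Summing over the places, we have
\begin{equation}\label{eq:almost}
\|\omega(k_j^{-1}\,\cdot\,)-\omega\|_1\le3\eps\qquad(1\le j\le r).
\end{equation}

For an adele $q$, write $q/N$ for the result of dividing only its archimedean components by $N$. Choose $\zeta\in L(i)$ with probability proportional to $\omega(\zeta/N)$, and let $\mu_N$ be the law of $\zeta/|\zeta|\in K$. For large $N$ this is a finitely supported probability measure on the required arc. We show that it satisfies the proposition when $N$ is large enough.

It suffices to fix $k\in K_1$ and an arbitrary sequence of characters $\Psi_N$, indexed by any sequence $N\to\infty$, and to prove the estimate along a subsequence. Extend $\Psi_N$ to $F$ by $\Psi_N(-x)=\Psi_N(x)$ and $\Psi_N(0)=0$. Replace $\omega$ by $\omega(k^{-1}\,\cdot\,)$. This preserves~\eqref{eq:almost}, shifts $\beta$ by $\arg k$, and makes (ii) hold with $k=1$. Put $D=[L:\mathbb Q]$ and
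\[
\E_N[h]=N^{-2D}\sum_{\zeta\in L(i)}\omega(\zeta/N)h(\zeta).
\]
Lattice point counting shows that $N^{-D}\sum_{q\in L}\delta_{q/N}$ converges vaguely to Haar measure on $\A$. Hence $\E_N[1]\to1$, and the sum in the proposition is $J_N+o(1)$, where
\[
J_N=\E_N\bigl[\Psi_N(\re\zeta)\overline{\Psi_N(|\zeta|)}\bigr].
\]

\subsection*{Passing to an adelic integral}
Along a subsequence, $\Psi_N$ converges pointwise to some $\Psi$, and we have vague limits
\[
N^{-D}\sum_{q\in L}\Psi_N(q)\delta_{q/N}\to\Phi(q)\,dq,\qquad
N^{-2D}\sum_{\zeta\in L(i)}\Psi_N(|\zeta|)\delta_{\zeta/N}\to\Phi'(\zeta)\,d\zeta,
\]
with $|\Phi|,|\Phi'|\le1$. We claim that
\begin{equation}\label{eq:adelic}
\limsup_N|J_N-J|=O(\eps),\qquad\text{where}\quad
J=\int\omega(\zeta)\Phi(\re\zeta)\overline{\Phi'(\zeta)}\,d\zeta.
\end{equation}
The argument is a form of the Daboussi--K\'atai orthogonality method~\cite{Katai}.

Choose a continuous $\Phi_0$ on $\A$ with $|\Phi_0|\le1$ and
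\[
\int\omega(\zeta)\,|\Phi-\Phi_0|(\re c\zeta)\,d\zeta\le\eps^2\qquad\text{for }c\in\{1,k_1,\dots,k_r\}.
\]
Put $Z(\zeta)=\Psi_N(\re\zeta)-\Phi_0(\re\zeta/N)$ and $Z_j(\zeta)=Z(k_j\zeta)$. For $j\ne l$, the map $\zeta\mapsto(\re k_j\zeta,\re k_l\zeta)$ belongs to $GL_2(L)$. It permutes the $L$-rational points and preserves Haar measure. In these coordinates, $\E_N[Z_j\overline{Z_l}]$ is the integral of a fixed continuous, compactly supported function against a product of two vaguely convergent measures. Therefore
\[
\E_N[Z_j\overline{Z_l}]\to\int\omega(\zeta)\,(\Phi-\Phi_0)(\re k_j\zeta)\,\overline{(\Phi-\Phi_0)(\re k_l\zeta)}\,d\zeta,
\]
which has modulus at most $2\eps^2$. Since $|Z_j|\le2$, it follows that
\[
\limsup_N\E_N\Bigl|\frac1r\sum_jZ_j\Bigr|^2\le\frac4r+2\eps^2\le6\eps^2.
\]

On the other hand, $|k_j\zeta|=|\zeta|$, so~\eqref{eq:almost} gives
\[
\E_N\bigl[Z_j\overline{\Psi_N(|\zeta|)}\bigr]=\E_N\bigl[Z\,\overline{\Psi_N(|\zeta|)}\bigr]+O(\eps)
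\]
for large $N$. Averaging over $j$ and applying Cauchy--Schwarz shows that the right side is $O(\eps)$. Finally, $\E_N[\Phi_0(\re\zeta/N)\overline{\Psi_N(|\zeta|)}]$ tends to a number within $\eps^2$ of $J$. This proves~\eqref{eq:adelic}.

\subsection*{Local estimates}
It remains to show that
\begin{equation}\label{eq:goal}
|\Psi(s)-1|\,|J|\le C|\log s|+O(\eps).
\end{equation}
We may assume that $\Phi$ and $\Phi'$ are nonzero. Their definitions and the product formula give, almost everywhere,
\[
\Phi(cq)=\Psi(c)\Phi(q),\qquad\Phi'(c'\zeta)=\Psi(|c'|)\Phi'(\zeta),\qquad\Phi'(\bar\zeta)=\Phi'(\zeta)
\]
for $c\in L^*$ and $c'\in L(i)^*$.

By Theorem~\ref{thm:ergodic}, $|\Phi|$ is constant. For every idele $c$, the $L^*$-invariant function $\Phi(cq)/\Phi(q)$ is also a constant, say $\Theta(c)$. Ideles act continuously on $L^1_{\mathrm{loc}}(\A)$, so $\Theta$ is a continuous unitary character. Let $\Theta_v$ be its local components. Then
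\begin{equation}\label{eq:factor}
\Psi(s)=\prod_v\Theta_v(s).
\end{equation}
The same argument over $L(i)$ associates with $\Phi'$ characters $\Theta'_v$ of $L_v[i]^*$, and these satisfy $\Theta'_v(\bar c)=\Theta'_v(c)$. Every element of norm one has the form $c/\bar c$, so $\Theta'_v(\zeta)$ depends only on $\Nm\zeta$.

The function $\Phi(q)\overline{\Theta_v(q_v)}$ is invariant under $L_v^*$, so up to a null set it does not depend on $q_v$. The analogous statement holds for $\Phi'$. The integral $J$ therefore factors at each place $v$, and
\[
|J|\le|J_v|,\qquad J_v=\int\omega_v(\zeta)\Theta_v(\re\zeta)\overline{\Theta'_v(\zeta)}\,d\zeta.
\]
We estimate $J_v$ at the three kinds of places.

If $v$ is real, then $\Theta_v(x)=x^{i\tau}$ for $x>0$ and some real $\tau$, and $\Theta'_v$ is radial. The derivative of $\log\cos\theta$ does not vanish on $[\theta_0-2\delta,\theta_0+2\delta]$. Integration by parts gives
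\[
|\tau|\,|J_v|\le|\tau|\,\Bigl|\int\beta(\theta-\arg k)(\cos\theta)^{i\tau}\,d\theta\Bigr|\le\frac C2,
\]
with $C$ depending only on $\theta_0$ and $\delta$. As $v$ lies above $v_0$, we conclude that $|\Theta_v(s)-1|\,|J|\le\frac C2|\log s|$.

If $v\in\Sigma$, property (ii) gives $|\Theta_v(s)-1|\,|J_v|\le\eps'$.

Suppose that $\Theta_v(s)\ne1$ at a finite place $v\notin\Sigma$. Since $s$ is a unit there, $\Theta_v$ has mean zero on $\Ocal_v$. Since each $\im(k_j\bar k_l)$ is a unit, the variables $\re k_j\zeta$ are pairwise independent and uniform on $\Ocal_v$ under $\omega_v$. The $r$ functions $\Theta_v(\re k_j\zeta)$ are thus orthonormal. Both $\omega_v$ and $\Theta'_v$ are invariant under the $k_j$, so each of these functions has inner product $J_v$ with $\Theta'_v$. Bessel's inequality gives $|J|\le r^{-1/2}\le\eps$, and~\eqref{eq:goal} follows.

If there is no such place, only the real places and those in $\Sigma$ contribute to~\eqref{eq:factor}. Then
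\[
|\Psi(s)-1|\,|J|\le\sum_v|\Theta_v(s)-1|\,|J|\le C|\log s|+\eps.
\]
This proves~\eqref{eq:goal}, and with it Proposition~\ref{prop:arith}.\qed

\end{document}
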